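# Local densities of lattices for the classical groups in every residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove one formula for the local density of a quadratic, symplectic, hermitian or quaternionic lattice, valid over every non-archimedean local field. We evaluate it in closed form in the two cases that remained open in characteristic 0: hermitian lattices for an arbitrary wildly ramified quadratic extension, and dyadic quaternionic skew-hermitian lattices. The proof uses Hensel lifting adapted to a Jordan splitting, and it also yields a uniform classification theorem.

## 1. Introduction

### Previous results

The Smith–Minkowski–Siegel formula expresses the mass of a genus through local densities. These are known in the following cases.

- Gan and Yu [GY] treat all types in odd residue characteristic, and unramified hermitian lattices at every prime.
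- Dyadic quadratic lattices were treated over $\mathbb Z_2$ by Watson [W] and Conway–Sloane [CS], and over unramified extensions of $\mathbb Q_2$ by Cho [C1]. Cho, Lee and Lee [CLL] recently settled all finite extensions of $\mathbb Q_2$.
- Ramified dyadic hermitian lattices were treated by Cho [C2] when the base field is *unramified over $\mathbb Q_2$*.
- Otherwise there are formulas for special lattices, such as maximal ones [GHY], and procedures that handle one lattice at a time [C3, K].

To my knowledge, no formula was known for general ramified hermitian lattices over other dyadic fields, or for general quaternionic skew-hermitian lattices over any dyadic field.

### Setting

Let $F$ be a non-archimedean local field of any characteristic, with integers $\mathfrak o$, prime $\mathfrak p=\pi\mathfrak o$ and residue field $\mathbb F_q$. Let $D$ be $F$, a separable quadratic field extension, or the quaternion division algebra, with its standard involution. Let $R$ be its maximal order, $P=\Pi R$ the maximal ideal, and $v$ the valuation with $v(\Pi)=1$. Put $k=R/P$ and $r=|k|$.

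Fix $\varepsilon=\pm1$ and put $\Lambda=\{x-\varepsilon\bar x:x\in D\}$. For symplectic forms take $\varepsilon=-1$ and $D=\Lambda=F$. Write $[x]$ for the class of $x$ in $\mathcal A=D/\Lambda$, and put $[x]\cdot c=[\bar cxc]$ and $\operatorname{tr}[x]=x+\varepsilon\bar x$.

A *form* on a right $D$-space is a pair $S=(h,Q)$ with
$$h(x,y)=f(x,y)+\varepsilon\overline{f(y,x)},\qquad Q(x)=[f(x,x)]$$
for some sesquilinear $f$, linear in $y$. Thus
$$Q(x+y)=Q(x)+Q(y)+[h(x,y)],\qquad Q(xc)=Q(x)\cdot c,\qquad h(x,x)=\operatorname{tr}Q(x).$$
If $\operatorname{char}F\ne2$, or if $D$ is a quadratic extension, then $\operatorname{tr}$ is injective and a form is just an $\varepsilon$-hermitian form $h$.

In a basis, a form has free coordinates $Q(e_i)$ and $h(e_i,e_j)$, $i<j$. We measure sets of forms and of matrices using $\operatorname{vol}R=1$ and a fixed Haar measure $\mu$ on $\mathcal A$.

A *lattice* $L$ is a free $R$-module of finite rank $n$ with a form $S$ on $L\otimes D$ whose $h$ is nondegenerate. Its *local density* is
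$$\beta(L)=\lim_{U}\frac{\operatorname{vol}\{X\in M_n(R):S\circ X\in U\}}{\operatorname{vol}U},$$
where $U$ runs through shrinking compact open neighbourhoods of $S$. When the integral forms have volume 1, this is Siegel's normalized limit of the number of solutions of $S\circ X\equiv S \bmod \pi^j$. (The papers [GY, CLL] divide it by the number of components of the isometry group.)

### Invariants

Let $L^\#=\{x:h(L,x)\subset R\}$. Call $L$ *$s$-modular* if $L=L^\#\Pi^s$. Every lattice has a Jordan splitting $L=\perp_s L_s$, with $L_s$ being $s$-modular of rank $n_s\ge 0$. Write $L_{\le s}=\perp_{t\le s}L_t$. For every $s\in\mathbb Z$ put
$$L^s=L\cap L^\#\Pi^s,\qquad L^{s+}=L^{s+1}+L^{s-1}\Pi,\qquad T_s=[P^s],$$
$$\mathfrak g_s=\mathfrak g_s(L)=T_s+Q(L^s),\qquad \mathfrak m_s=\mathfrak g_{s+1}+\mathfrak g_{s-1}\cdot\Pi .$$
The $\mathfrak g_s$ generalize O'Meara's norm groups.

The *residual form* $\rho_s(L)$ is the $k$-space $L^s/L^{s+}\cong L_s/L_s\Pi$, equipped with $h \bmod P^{s+1}$ and $Q\bmod \mathfrak m_s$. Let $G_s$ be its finite isometry group.

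Let $W$ be the Witt group of forms over $D$, and write $\operatorname{cl}$ for Witt classes. Let $A_s(a,b)$ be the plane with basis $x,y$ and $Q(x)=a$, $Q(y)=b$, $h(x,y)=\Pi^s$. Put
$$W_s=\langle \operatorname{cl}A_s(a,b): a\in\mathfrak g_s,\ b\in\mathfrak g_{s+1}\rangle\subset W .$$
These groups are finite, and almost all are zero (§2). Finally put
$$\kappa=\prod_s\,[W_{s-1}+W_s:W_s],\qquad \mathsf N=\sum_{s<t}s\,n_sn_t+\sum_s\Big((s+1)\binom{n_s}{2}-n_s^2\Big).$$

### Results

**Theorem A.** For every lattice $L$,
$$\beta(L)=\kappa\; r^{\mathsf N}\prod_s |G_s|\,\mu(\mathfrak m_s)^{-n_s}.$$

**Theorem B.** Two lattices $L,L'$, with any Jordan splittings, are isometric if and only if for all $s$ they have the same $n_s$, the same $\mathfrak g_s$, and $\operatorname{cl}L_{\le s}-\operatorname{cl}L'_{\le s}\in W_s$.

Now let $q$ be even, and consider two cases. In both we identify $Q(x)$ with $h(x,x)$ via $\operatorname{tr}$, and normalize $\mu(\mathcal A\cap R)=1$.

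- **(U)** $D/F$ is a ramified quadratic extension with different $P^d$, and $\varepsilon=1$. Here $d\geq2$, and $F$ may have characteristic 0 or 2. Put $\mathcal B=\mathcal A=F$.
- **(Q)** $D$ is the quaternion algebra, $\varepsilon=-1$ and $\operatorname{char}F=0$. Put $e=\operatorname{ord}_F2$ and $d=2e+1$. Write $D=K\oplus K\Pi$ with $K/F$ unramified, $\Pi^2=\pi$ and $\Pi u=\bar u\Pi$ for $u\in K$. Then $\mathcal A=F\delta\oplus K\Pi$, where $\delta=-\bar\delta$ is a unit of $K$. Put $\mathcal B=K\Pi$.

Write $a_{\mathcal B}$ for the $\mathcal B$-component of $a\in\mathcal A$. Take a *Jordan basis* $(e_i)$, meaning a basis with $e_i\in L_{\sigma_i}$. Let $d_s\in\{d-1,d\}$ have the parity of $s$ in case (U), and of $s+1$ in case (Q). Define
$$w_s=\min\Big(d_s,\ \min_i\big(v(h(e_i,e_i)_{\mathcal B})-\sigma_i+|s-\sigma_i|\big)\Big).$$
All finite terms have the same parity, so $0\le w_s\le d$ and $w_{s+1}=w_s\pm1$.

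Call $s$ a *valley* if $w_{s-1}>w_s<w_{s+1}$, and an *ascent* if $w_{s-1}<w_s<w_{s+1}$. Put $\theta_s=1$ at valleys and $\theta_s=0$ elsewhere. On $L_s/L_s\Pi$ define
$$b_s=\Pi^{-s}h \bmod P,\qquad\text{and at a valley}\quad Q_s(x)=\Pi^{-s-w_s}h(x,x)_{\mathcal B}\bmod P .$$

**Theorem C.** Let $c$ be the number of ascents $s$ with $w_s=d-1$, and let $c'$ be the number of ascents with $s$ even. Then
$$\text{(U)}\qquad \beta(L)=2^c\,q^{\,\mathsf N+\sum_s n_s((s+w_s)/2+\theta_s)}\prod_s|G_s|,$$
$$\text{(Q)}\qquad \beta(L)=2^c\,q^{\,c'+2\mathsf N+\sum_s n_s(\lfloor s/2\rfloor+s+w_s+2\theta_s)}\prod_s|G_s|.$$
For $m=n_s>0$, the order of $G_s$ is as follows.

| Case | Condition on $s$ | Order of $G_s$ |
|---|---|---|
| (U), or (Q) with $s$ odd | not a valley | $\#\mathrm{Sp}_m(r)$ |
| | valley, $w_s=d-1$ | $\#\mathrm O(Q_s)$, with $Q_s$ nondegenerate |
| | valley, $w_s\le d-2$, $m$ even | $\#\mathrm{Sp}_m(r)/(r^m-1)$ |
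| | valley, $w_s\le d-2$, $m$ odd | $\#\mathrm{Sp}_{m-1}(r)$ |
| (Q) with $s$ even | not a valley | $\#\mathrm U_m(q)$ |
| | valley, $b_s(y,y)\ne0$ | $\#\mathrm U_{m-1}(q)$ |
| | valley, $b_s(y,y)=0$ | $q^{2m-3}\,\#\mathrm U_{m-2}(q)$ |

In the last two rows, $y\neq 0$ is the vector with $Q_s(x)=b_s(y,x)^2$ for all $x$.

**What is new.** Theorem A is new as a uniform statement. Theorem C is new in case (Q), and in case (U) for every $F$ that is not unramified over $\mathbb Q_2$. Theorem B recasts the classifications of O'Meara [OM, 93:28] and Jacobowitz [J] in one statement, which also covers case (Q).

In characteristic 0, apart from dyadic quadratic lattices, (U) and (Q) are up to scaling the only difficult cases. In all others $T_s=\operatorname{tr}^{-1}(P^s)$, so $\mathfrak m_s=T_{s+1}$ and $\kappa=1$. Split algebras are handled as in [GY]. Together with [GY, CLL], Theorem C therefore gives in closed form every finite local factor of the mass formula for quadratic, hermitian and quaternionic lattices over maximal orders, over any number field.

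For orthogonal types in characteristic 2, Theorem A holds, but I do not evaluate $\kappa$ further. Quadratic lattices of odd rank in characteristic 2 have degenerate $h$ and are not covered.

**Method.** Brandhorst and Veniani [BV] study $\mathbb Z_p$-lattices through residual forms $\rho_i(L)$ and approximate isometries whose precision is weighted by the Jordan scales. Approximate isometries lift by Hensel's method once a finite obstruction, the oddity, vanishes. We follow this idea. Our obstruction lies in a group of order $\kappa$ built from the $W_s$, and a measure-preserving form of Hensel lifting shows that it is equidistributed. The stabilization arguments in §3 adapt O'Meara's treatment of modular lattices [OM, 93:13–93:16].

## 2. Preliminaries

Call $x$ *singular* if $Q(x)=0$. We use the following facts of Witt theory [Sch, Ch. 7]:

- a nondegenerate plane with a nonzero singular vector is hyperbolic;
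- $V\perp-V$ is hyperbolic;
- $\operatorname{cl}V=0$ only if $V$ is hyperbolic.

Since $-1$ is a sum of four squares in $F$, we have $V^{\perp4}\cong(-V)^{\perp4}$, so $8W=0$.

A lattice is $s$-modular exactly when its Gram matrix lies in $\Pi^s\mathrm{GL}(R)$. Hence an $s$-modular sublattice of $M^s$ is an orthogonal summand of $M$. If $h(x,y)$ has minimal valuation on $M$, then one of $xR$, $yR$, $xR+yR$ is such a sublattice. So Jordan splittings exist.

For any Jordan splitting,
$$M^s=\bigoplus_t M_t\Pi^{\max(0,s-t)},$$
and $M^{s+}$ is the same sum with $M_s$ replaced by $M_s\Pi$. In particular the Jordan ranks are invariants, and $h(M^{s+},M^s)\subset P^{s+1}$. The map $Q$ is additive on $M^s$ modulo $T_s$, and on $M^{s+}$ modulo $T_{s+1}$.

**From now on $L$ is fixed, and $\mathfrak g_s,\mathfrak m_s,W_s$ are those of $L$.** The sets $\mathfrak g_s$ and $\mathfrak m_s$ are compact open subgroups of $\mathcal A$, stable under $a\mapsto a\cdot c$ for $c\in R$. They satisfy
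$$\mathfrak g_{s+1}\subset\mathfrak m_s\subset\mathfrak g_s,\qquad \mathfrak g_s\cdot\Pi\subset\mathfrak m_{s+1},\qquad \operatorname{tr}\mathfrak g_s\subset P^s,\qquad \operatorname{tr}\mathfrak m_s\subset P^{s+1}.\tag{1}$$

Call a lattice $M$ *admissible* if $\mathfrak g_s(M)\subset\mathfrak g_s$ for all $s$, and *full* if equality holds for all $s$. Admissibility passes to orthogonal sums, orthogonal summands and $-M$. By (1), an $s$-modular $M$ is admissible if and only if $Q(M)\subset\mathfrak g_s$.

For admissible $M$ we have $T_{s+1}+Q(M^{s+})\subset\mathfrak m_s$, with equality if $M$ is full. So $\rho_s(M)$ is well defined, with $Q$ taken modulo our fixed $\mathfrak m_s$.

**Lemma 1.** An admissible $M$ is full if $\mathfrak g_s=\mathfrak g_s(M)+\mathfrak m_s$ for all $s$. Thus fullness depends only on the residual forms.

*Proof.* Iterating the hypothesis $\ell$ times gives
$$\mathfrak g_s=\mathfrak g_s(M)+\sum_{i+j=\ell}\mathfrak g_{s+i-j}\cdot\Pi^j\qquad(i,j\ge0).$$
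Now $\mathfrak g_{s+i-j}\cdot\Pi^j=T_{s+\ell}+Q(L\Pi^j\cap L^\#\Pi^{s+i})$. For large $\ell$ this lies in the open group $T_s$. ∎

**Lemma 2.** The orbit $\mathcal O=S\circ\mathrm{GL}(L)$ is open. For measurable $Z\subset\mathcal O$,
$$\operatorname{vol}\{\gamma\in \mathrm{GL}(L):S\circ\gamma\in Z\}=\beta(L)\operatorname{vol}Z .$$

*Proof.* The differential of $X\mapsto S\circ X$ at $1$ sends $X$ to the form attached to $f(x,y)=h(x,Xy)$. It is surjective because $h$ is nondegenerate, so $\mathcal O$ is open.

The left side and $\operatorname{vol}Z$ are both invariant measures on a homogeneous space of the compact group $\mathrm{GL}(L)$. Hence they are proportional. If $X\in M_n(R)$ and $S\circ X\in\mathcal O$, then $X$ is invertible, by comparing reduced norms of Gram matrices. So the constant is $\beta(L)$. ∎

This applies to any lattice. In particular, isometry classes and Witt classes are locally constant functions of the form.

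Below, "uniform" refers to normalized Haar measure, and $C^*$ is the conjugate transpose of $C$.

**Lemma 3 (Hensel lifting).** Let $B\in\Pi^s\mathrm{GL}_\ell(R)$ and $A\in M_\ell(P^s)$. Then $C\mapsto BC+C^*AC$ is a bijection $M_\ell(P)\to M_\ell(P^{s+1})$ that preserves uniform measure.

*Proof.* The map $C\mapsto B^{-1}C^*AC$ is a strict contraction of $M_\ell(P)$. So $C\mapsto C+B^{-1}C^*AC$ is a bijective isometry, and it permutes the balls of each radius. ∎

Each $W_s$ is finite: it is torsion, and it has finitely many generators by compactness and local constancy.

For $|s|$ large we have $\mathfrak g_s=T_s$ and $\mathfrak g_{s+1}=T_{s+1}$. Lemma 3 with $\ell=1$ then solves $Q(y+xc)=0$ in each generating plane $A_s(a,b)$. So $W_s=0$.

## 3. Classification

Put $H_s=A_s(0,0)$. Call a lattice *metabolic* if it is admissible and has a Jordan splitting whose constituents all have Witt class $0$.

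**Lemma 4.**

(a) If $M\perp H_s\cong M'\perp H_s$, then $M\cong M'$.

(b) If $M$ is full and $Z$ is metabolic, then $M\perp Z\cong M\perp H$, where $H$ is an orthogonal sum of planes $H_s$.

*Proof.* Let $X$ be a lattice and $x,y\in X^s$, with $x$ singular and $v(h(x,y))=s$. Then $xR+yR$ is $s$-modular and splits off. Its complement is isometric to $X(x):=(X\cap x^\perp)/xR$.

(a) Call two singular vectors of $X^s$ *linked* if their pairing has valuation $s$. Linked vectors $z,z'$ have $X(z)\cong X(z')$. Let $(x,y)$ and $(x',y')$ be standard bases of two orthogonal summands $H_s$ of $X$. It suffices to join $x$ to $x'$ by a chain of links.

This is clear if one of $x,y$ is linked to one of $x',y'$. Otherwise all four cross pairings lie in $P^{s+1}$. Put $c=-h(y+y',x)^{-1}h(y,y')\in P$. Then $y+y'+xc$ is singular and is linked to both $x$ and $x'$.

(b) Splitting off planes through primitive singular vectors writes $Z$ as a sum of planes $A_s(a,0)$ with $a\in\mathfrak g_s$. So assume $Z=A_s(a,0)$, with basis $x,y$, and put $X=M\perp Z$.

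By fullness, $-a=Q(z)+[t]$ with $z\in M^s$ and $t\in P^s$. Then $x+z+y\Pi^{-s}t$ and $y$ span a copy of $H_s$ in $X^s$. Its complement is isometric to $X(y)\cong M$. ∎

Say that a form has *level $t$* on a module $N$ if $h(N,N)\subset P^t$ and $Q(N)\subset\mathfrak g_t$. This can be checked on a basis.

**Lemma 5.** Let $S_1,S_2$ be forms on $V$. Let $N_1,N_2$ be free $R$-submodules of full rank whose pairing under $S_1$ has matrix in $\Pi^s\mathrm{GL}(R)$. Suppose that one of $S_1|N_1$, $S_2|N_2$ has level $s$ and the other has level $s+1$. Then $S_1+S_2$ is nondegenerate, and
$$\operatorname{cl}S_1-\operatorname{cl}(S_1+S_2)\in W_s .$$

*Proof.* Give $V\oplus V$ the form $S_1\perp-(S_1+S_2)$. Let $X$ be the direct sum of $N_1\times0$ and the diagonal copy of $N_2$. These summands carry the forms $S_1$ and $-S_2$, and they are paired by $S_1$. Let $Y\subset X$ be obtained by multiplying the summand of level $s$ by $\Pi$. Then:

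$(*)$ $X$ is $s$-modular, $Y$ is $(s+1)$-modular, both are admissible, and $X\Pi\subset Y\subset X$.

We show by induction on the rank that $(*)$ implies $\operatorname{cl}X\in W_s$. If $X\ne0$, then $Y\ne X\Pi$, because $X\Pi$ is $(s+2)$-modular. Choose $y\in Y\setminus X\Pi$, and $x\in X$ with $h(x,y)=\Pi^s$.

The plane $xR+yR$ is one of the generators of $W_s$, and it splits $X$. The plane $x\Pi R+yR$ is $(s+1)$-modular and splits $Y$. The two planes span the same subspace, so their complements again satisfy $(*)$. ∎

**Proof of Theorem B.** For admissible $M$ put
$$\omega(M)=(\operatorname{cl}M_{\le s}\bmod W_s)_s\in\mathcal W:=\prod_sW/W_s .$$

*Necessity.* It suffices to show that $\omega(M)$ does not depend on the Jordan splitting. Let $M=I\perp J=I'\perp J'$, where $I$ and $I'$ are the parts of scale $\le s$ in two splittings. Then
$$I\Pi\oplus J=M\Pi+M^{s+1}=I'\Pi\oplus J'.$$
So the projection $I'\to I$ is bijective modulo $\Pi$, hence bijective. Thus $I'$ is the graph of a linear map $\varphi:I\to J$.

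The form of $I'$ is therefore $S_1+S_2$, where $S_1$ is the form of $I$ and $S_2$ is pulled back from $J$ by $\varphi$. Since $J\subset M^{s+1}$, the form $S_2$ has level $s+1$ on $N_2=I$. The form $S_1$ has level $s$ on $N_1=I^\#\Pi^s\subset M^s$. Lemma 5 gives $\operatorname{cl}I-\operatorname{cl}I'\in W_s$.

*Sufficiency.* Put $z_s=\operatorname{cl}L_{\le s}-\operatorname{cl}L'_{\le s}\in W_s$. Since $-A_s(a,b)\cong A_s(-a,-b)$, we can write $z_s=\operatorname{cl}X_s$, where $X_s$ is a sum of generating planes $xR+yR$. Take $X_s=0$ when $z_s=0$. Let $Y_s$ be the corresponding sum of the admissible $(s+1)$-modular planes $x\Pi R+yR$. Put
$$Z=\perp_s(X_s\perp-Y_s).$$

The lattice $Z$ is metabolic. Indeed, in $(xR+yR)\perp-(x\Pi R+yR)$, the vector $(x,0)$ and the singular vector $(y,y)$ span an $s$-modular summand of class $0$. Its complement also has class $0$, and is $(s+1)$-modular by invariance of the Jordan ranks.

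Put $M=L'\perp Z$. Its constituent $L'_s\perp X_s\perp-Y_{s-1}$ has class $\operatorname{cl}L'_s+z_s-z_{s-1}=\operatorname{cl}L_s$. So $L\perp-M$ is metabolic, as is $-M\perp M$. Both $L$ and $L'$ are full, so Lemma 4(b) gives
$$L\perp H\cong L\perp-M\perp M=(L\perp-M)\perp L'\perp Z\cong L'\perp H'.$$
Comparing Jordan ranks shows $H\cong H'$. Lemma 4(a) gives $L\cong L'$. ∎

The invariant $\omega$ is additive. Let $\iota_t:W\to\mathcal W$ send $z$ to the sequence with entries $z\bmod W_s$ for $s\ge t$ and $0$ for $s<t$. Then $\omega(M)=\sum_t\iota_t(\operatorname{cl}M_t)$. Put
$$\mathcal W^0=\sum_s\iota_s(W_s).$$

Since $\iota_s=\iota_{s-1}$ on $W_{s-1}$, the group $\mathcal W^0$ is the image of $\bigoplus_s(W_{s-1}+W_s)$ under $\sum_s\iota_s$. Taking partial sums shows that the kernel consists of the sequences $(z_s-z_{s-1})_s$ with $z_s\in W_s$. It is isomorphic to $\bigoplus_sW_s$. Hence
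$$|\mathcal W^0|=\kappa.\tag{2}$$

## 4. Approximate forms and the density formula

Let $M$ be admissible, with a Jordan basis $e_i\in M_{\sigma_i}$. Let $\mathcal N(M)$ be the compact open group of forms satisfying
$$Q(e_i)\in\mathfrak m_{\sigma_i},\qquad h(e_i,e_j)\in\begin{cases}P^{\max(\sigma_i,\sigma_j)}&\text{if }\sigma_i\ne\sigma_j,\\ P^{\sigma_i+1}&\text{if }\sigma_i=\sigma_j.\end{cases}$$
Let $\Omega(M)$ be the coset of $\mathcal N(M)$ that contains the form of $M$. This is our set of approximate forms.

**Lemma 6.** A form $S'=(h',Q')$ lies in $\Omega(M)$ if and only if $(M,S')$ is an admissible lattice with the same dual lattice and the same residual forms as $M$. In that case $(M,S')$ is full if $M$ is.

*Proof.* Let $S'\in\Omega(M)$. The matrix $(h'(e_i,e_j)\Pi^{-\sigma_j})$ is integral. Modulo $P$ it is block triangular with invertible diagonal blocks. So the dual lattice is still $\bigoplus e_jP^{-\sigma_j}$, and the modules $M^t$ and $M^{t+}$ are unchanged.

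On the basis $e_i\Pi^{\max(0,t-\sigma_i)}$ of $M^t$, an element of $\mathcal N(M)$ has $h$-values in $P^{t+1}$ and, by (1), $Q$-values in $\mathfrak m_t$. This gives admissibility and equality of the residual forms.

Conversely, equality of the dual lattices gives the conditions for $\sigma_i\neq\sigma_j$, and equality of the residual forms gives the others. The last assertion is Lemma 1. ∎

Let $\mathcal K(M)$ be the group of $\gamma\in\mathrm{GL}(M)$ that preserve $M^\#$ and induce isometries of all $\rho_s(M)$. By Lemma 6, for $S'\in\Omega(M)$ and $\gamma\in\mathrm{GL}(M)$,
$$S'\circ\gamma\in\Omega(M)\iff\gamma\in\mathcal K(M).\tag{3}$$
The compact group $\mathcal K(M)$ acts linearly on forms, so it preserves uniform measure on $\Omega(M)$.

In matrices, $\mathcal K(M)$ consists of those $\gamma$ with $\gamma_{ij}\in P^{\max(0,\sigma_j-\sigma_i)}$ whose diagonal blocks reduce to isometries of the residual forms. Such matrices are automatically invertible, being block triangular modulo $P$. In particular,
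$$e_i\mapsto e_i+z_i\ \text{ lies in }\mathcal K(M)\text{ whenever all } z_i\in M^{\sigma_i+}.\tag{4}$$

**Lemma 7.** Let $M=N\perp M'$ be admissible, with $N$ being $s$-modular. To each $S'\in\Omega(M)$ one can attach $S''\in\Omega(M')$ such that
$$(M,S')\cong(N,S'|N)\perp(M',S'').$$
If $S'$ is uniform, then $S'|N$ and $S''$ are independent and uniform in $\Omega(N)$ and $\Omega(M')$.

*Proof.* Let $p:M'\to N$ be the $S'$-orthogonal projection. For a Jordan basis vector $e_j$ of $M'$ we have $p(e_j)\in N\Pi^{\max(0,\sigma_j-s)}$, and $p(e_j)\in N\Pi$ if $\sigma_j=s$. In all cases $p(e_j)\in M^{\sigma_j+}$.

By (3) and (4), the substitution $e_j\mapsto e_j-p(e_j)$ turns $S'$ into a form $(S'|N)\perp S''$ in $\Omega(M)$. Here
$$S''=S'|M'-(S'|N)\circ p .$$
Once $S'|N$ and the pairing between $N$ and $M'$ are fixed, $S'|M'\mapsto S''$ is a translation of the coset $\Omega(M')$. This proves the last assertion. ∎

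**Lemma 8.** If $S'\in\Omega(L)$, then $\omega(L,S')\in\omega(L)+\mathcal W^0$.

*Proof.* By repeated use of Lemma 7, we may assume that $S'=\perp_s S'_s$ with $S'_s\in\Omega(L_s)$. Let $S_s$ be the form of $L_s$. By the definition of $\mathfrak m_s$, we can write $S'_s=S_s+E_1+E_2$. Here $E_1$ has level $s+1$ on $L_s$, and $E_2$ is diagonal with entries in $\mathfrak g_{s-1}\cdot\Pi$. So $E_2$ has level $s-1$ on $L_s\Pi^{-1}$.

By Lemma 5 with $N_1=N_2=L_s$, adding $E_1$ changes the Witt class by an element of $W_s$. The result is still $s$-modular of level $s$. By Lemma 5 for $s-1$, with $N_1=L_s$ and $N_2=L_s\Pi^{-1}$, adding $E_2$ changes the class by an element of $W_{s-1}$. Hence $\operatorname{cl}S'_s-\operatorname{cl}S_s\in W_{s-1}+W_s$. ∎

The next lemma is the key lifting step.

**Lemma 9.** Let $N$ be admissible and $s$-modular, with basis $x_1,\dots,x_\ell$. Put $M=N\perp L$ and fix $S'\in\Omega(M)$. For $z\in(M^{s+})^\ell$, let $\gamma_z$ fix $L$ pointwise and send $x_i$ to $x_i+z_i$. If $z$ is uniform, then
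$$\Phi(z)=(S'\circ\gamma_z)|N$$
is uniform in $\Omega(N)$.

*Proof.* Write $S'=(h',Q')$. Choose $y_j\in N$ so that $(h'(x_i,y_j))$ is $\Pi^s$ times the identity matrix. The $S'$-orthogonal complement $L'$ of $N$ is full, by Lemmas 6 and 7. After adding a suitable vector of $(L')^s$ to each $y_j$, we may therefore assume
$$y_j\in M^s,\qquad Q'(y_j)\in T_s,$$
with the pairings $h'(x_i,y_j)$ unchanged.

For a matrix $Z$, let $\{Z\}$ be the form attached to the sesquilinear form with matrix $Z$. The values of $S'$ on $y=(y_j)$ are given by $\{A\}$ for some $A\in M_\ell(P^s)$. For $C\in M_\ell(P)$ we have $yC\in(M^{s+})^\ell$ and
$$\Phi(z+yC)=\Phi(z)+\{BC+C^*AC\},\qquad B=(h'(x_i+z_i,y_j))\in\Pi^s\mathrm{GL}_\ell(R).$$

Take $C$ uniform and independent of $z$. Then $z+yC$ is again uniform. By Lemma 3, for each $z$ the term $\{BC+C^*AC\}$ is uniform in the group
$$\mathcal T=\{M_\ell(P^{s+1})\}=T_{s+1}^{\,\ell}\times(P^{s+1})^{\binom\ell2}.$$
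So the law of $\Phi(z)$ is invariant under $\mathcal T$.

Modulo $\mathcal T$ we have
$$\Phi(z)-\Phi(0)\equiv(Q'(z_i))_i\in(\mathfrak m_s/T_{s+1})^\ell=\mathcal N(N)/\mathcal T .$$
This is a homomorphism in $z$. It is surjective because $(M,S')$ is full. So $\Phi(z)$ is also uniform modulo $\mathcal T$, and the lemma follows. ∎

**Proposition 10.** The set $\Omega(L)$ meets exactly $\kappa$ isometry classes, each in a set of volume $\operatorname{vol}\Omega(L)/\kappa$.

*Proof.* Let $\nu$ be the law of $\omega(L,S'')$ for uniform $S''\in\Omega(L)$. Fix $s$ and $a\in\mathfrak g_s$. Put $N=A_s(a,0)$ and $M=N\perp L$.

Take $S'\in\Omega(M)$ and $z\in(M^{s+})^2$ uniform and independent. By (3) and (4), $S'\circ\gamma_z$ is uniform in $\Omega(M)$. It has the same invariant $\omega$ as $S'$. By Lemma 9, its restriction to $N$ is independent of $S'$. Therefore *for a uniform form in $\Omega(M)$, the restriction to $N$ and the invariant $\omega$ are independent.*

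On the other hand, by Lemma 7, the conditional law of $\omega(M,S')$ given $\omega(N,S'|N)=\xi$ is the translate of $\nu$ by $\xi$. By local constancy, every value $\xi$ of $\omega$ on $\Omega(N)$ has positive probability. So all these translates of $\nu$ coincide.

The set $\Omega(N)$ contains $A_s(a,0)$, with $\xi=0$. It also contains $A_s(a,b)$ for each $b\in\mathfrak g_{s+1}$, with $\xi=\iota_s(\operatorname{cl}A_s(a,b))$. As $s,a,b$ vary, these elements generate $\mathcal W^0$. So $\nu$ is $\mathcal W^0$-invariant.

By Lemma 8, $\nu$ is then the uniform law on $\omega(L)+\mathcal W^0$, which has $\kappa$ elements by (2). All lattices in $\Omega(L)$ are full and have the same Jordan ranks. By Theorem B, $\omega$ separates their isometry classes. ∎

**Proof of Theorem A.** Apply Lemma 2 to $Z=\mathcal O\cap\Omega(L)$. By (3) and Proposition 10,
$$\operatorname{vol}\mathcal K(L)=\beta(L)\operatorname{vol}\Omega(L)/\kappa .$$
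The matrix descriptions give
$$\operatorname{vol}\mathcal K(L)=r^{-\sum_{s<t}(t-s)n_sn_t}\prod_s|G_s|\,r^{-n_s^2},$$
$$\operatorname{vol}\Omega(L)=r^{-\sum_{s<t}t\,n_sn_t}\prod_s r^{-(s+1)\binom{n_s}2}\mu(\mathfrak m_s)^{n_s}.$$
Dividing proves the theorem. ∎

## 5. Proof of Theorem C

Put $\mathcal B_j=\mathcal B\cap P^j$. Put $\mathcal C_j=0$ in case (U), and $\mathcal C_j=F\delta\cap P^j$ in case (Q).

### Norm groups

We have $T_s=\mathcal C_s\oplus\mathcal B_{s+d_s}$. In case (U) this is the formula $\operatorname{Tr}P^s=\mathfrak p^{\lfloor(s+d)/2\rfloor}$ [Se, V §3]. In case (Q) it follows from $\operatorname{tr}(u+t\Pi)=(u-\bar u)+2t\Pi$ for $u,t\in K$.

Since $T_s\subset\mathfrak g_s\subset P^s$, we get $\mathfrak g_s=\mathcal C_s\oplus\mathfrak b$ for a compact open subgroup $\mathfrak b\subset\mathcal B$.

Let $u$ be a unit of $F$ in case (U), or of $K$ in case (Q). The operation $a\mapsto a\cdot u$ preserves $\mathfrak b$ and acts on $\mathcal B$ as right multiplication by $u^2$. The operation $a\mapsto a\cdot\Pi$ preserves $\mathfrak b$ and raises valuations by $2$. Every element of $k$ is a square. So $\mathfrak b$ contains elements with every leading term available in $\mathcal B$, from its minimal valuation onwards. Being closed, $\mathfrak b$ equals some $\mathcal B_j$.

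Modulo $T_s$, the group $\mathfrak g_s$ is generated by the elements $Q(e_i\Pi^{\max(0,s-\sigma_i)})_{\mathcal B}\cdot c$ with $c\in R$. This gives $j=s+w_s$. Hence
$$\mathfrak g_s=\mathcal C_s\oplus\mathcal B_{s+w_s},\qquad \mathfrak m_s=\mathcal C_{s+1}\oplus\mathcal B_{s+w_s+2\theta_s},$$
where we used $1+\min(w_{s-1},w_{s+1})=w_s+2\theta_s$. Therefore
$$-\log_q\mu(\mathfrak m_s)=\begin{cases}(s+w_s)/2+\theta_s&\text{in case (U)},\\ \lfloor s/2\rfloor+s+w_s+2\theta_s&\text{in case (Q)}.\end{cases}$$

### The factor $\kappa$

The group of even-dimensional Witt classes embeds in a group $\Gamma$:

- In case (U), $\Gamma=F^\times/N_{D/F}(D^\times)$, via the signed determinant [J; Sch, Ch. 10].
- In case (Q), $\Gamma=F^\times/F^{\times2}$, via the reduced norm of the Gram matrix [T, Theorem 3].

Let $\Gamma^j$ be the image of $1+\mathfrak p^j$ in $\Gamma$. Put
$$f=f_s=\max(w_s,w_{s+1})=(w_s+w_{s+1}+1)/2\ge1 .$$
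We claim that $W_s$ has image $\Gamma^f$.

In case (U), the signed determinant of $A_s(a,b)$ is $1-ab(\Pi\bar\Pi)^{-s}$ up to a norm. As $a$ and $b$ vary, this runs through $1+\mathfrak p^f$.

In case (Q), a column operation shows that the reduced norm is $\operatorname{Nrd}(1+b'a)$ up to a square, where $b'=b\cdot\Pi^{-s}$. Write $a=a_0+a_1$ and $b'=b_0+b_1$, with
$$a_0\in\mathcal C_s,\quad a_1\in\mathcal B_{s+w_s},\quad b_0\in\mathcal C_{1-s},\quad b_1\in\mathcal B_{1-s+w_{s+1}}.$$
Then $b_0a_0\in\mathfrak p$, $b_1a_1\in\pi^f\mathfrak o_K$ and $b_0a_1+b_1a_0\in\mathcal B_f$. Consequently
$$\operatorname{Nrd}(1+b'a)=N_{K/F}(1+b_0a_0+b_1a_1)+\operatorname{Nrd}(b_0a_1+b_1a_0)\equiv(1+b_0a_0)^2\pmod{\mathfrak p^f}.$$
So the image lies in $\Gamma^f$. Taking $a_0=b_0=0$ yields all of $N_{K/F}(1+\pi^f\mathfrak o_K)=1+\mathfrak p^f$. This proves the claim.

We have $f_{s-1}<f_s$ exactly when $s$ is an ascent. Hence
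$$\kappa=\prod_{s\text{ ascent}}[\Gamma^{w_s}:\Gamma^{w_s+1}],$$
and $1\le w_s\le d-1$ at every ascent.

In case (U), the extension has conductor $\mathfrak p^d$ [Se, V §3]. So the index is $2$ for $w_s=d-1$ and $1$ otherwise, which gives $\kappa=2^c$.

In case (Q), the index $[\Gamma^j:\Gamma^{j+1}]$ is $q$ for odd $j<2e$, is $1$ for even $j<2e$, and is $2$ for $j=2e$ [OM, §63A]. Since $w_s$ is odd exactly when $s$ is even, $\kappa=2^cq^{c'}$.

### Residual groups

At a valley we have $w_s\le d-1$. By parity, either $w_s=d_s=d-1$ or $w_s\le d_s-2$.

Suppose $w_s\le d_s-2$ at a valley. Then the $\mathcal B$-component of $T_s$ lies in $\mathfrak m_s$. So $Q_s$ is additive and satisfies $Q_s(xu)=Q_s(x)u^2$. It is therefore the square of a linear form. It is nonzero because $\mathfrak g_s=T_s+Q(L^s)$. Thus $Q_s=b_s(y,\cdot)^2$ with $y\ne0$.

*Case (U), or case (Q) with $s$ odd.* Here $b_s$ is a nondegenerate symmetric $k$-bilinear form, and $\mathcal C_s=\mathcal C_{s+1}$. The form $b_s$ is alternating when $w_s>0$. There are four possibilities.

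- If $s$ is not a valley, then $w_s>0$ and $\mathfrak g_s=\mathfrak m_s$. So $G_s=\mathrm{Sp}(b_s)$.
- At a valley with $w_s=d-1$, the trace $P^s/P^{s+1}\to\mathfrak g_s/\mathfrak m_s$ is bijective. So the polar form of $Q_s$ is a nonzero multiple of $b_s$, and $G_s=\mathrm O(Q_s)$.
- At a valley with $0<w_s\le d-2$, the group $G_s$ is the stabilizer of $y$ in $\mathrm{Sp}(b_s)$. It has index $r^m-1$.
- If $w_s=0$, then $Q_s(x)=b_s(x,x)$, so $G_s$ is the isometry group of a non-alternating symmetric form. By [M], its order is $\#\mathrm{Sp}_{m-1}(r)$ for odd $m$ and $\#\mathrm{Sp}_m(r)/(r^m-1)$ for even $m$.

*Case (Q) with $s$ even.* Here $b_s$ is a nondegenerate hermitian form for $\mathbb F_{q^2}/\mathbb F_q$. It determines the $\mathcal C_s/\mathcal C_{s+1}$-component of $Q$. So $G_s=\mathrm U(b_s)$ unless $s$ is a valley.

At a valley, $w_s$ is odd, so $w_s\le d_s-2$, and $G_s$ is the stabilizer of $y$ in $\mathrm U(b_s)$. This stabilizer is $\mathrm U_{m-1}(q)$ if $y$ is anisotropic. It has order $q^{2m-3}\,\#\mathrm U_{m-2}(q)$ if $y$ is isotropic.

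Substituting these values into Theorem A proves Theorem C. ∎

## 6. Two checks

These are not used in the proofs.

**A global check.** Take $D=\mathbb Q_2(i)$, so $d=2$. Theorem C gives $\beta=3/2$ for the standard lattice of rank 4, and $\beta=45/4$ for the even unimodular lattice of rank 4. The ratio is $15/2$. The corresponding genera over $\mathbb Z[i]$ each have one class, with automorphism groups of orders $6144$ and $46080$. Their ratio is also $15/2$, as the mass formula requires.

**A quaternionic check.** For $L=\langle\Pi\rangle$ in case (Q), Theorem C gives $\beta=2q^{e+1}$. Directly, the pure quaternions of valuation 1 have volume $q^{-1}(1-q^{-2})$. Their reduced norms are equidistributed over $2q^e$ square classes, and each class is one orbit. Since $\operatorname{vol}R^\times=1-q^{-2}$, Lemma 2 gives the same value.
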